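\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath, amssymb, amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lmm}{Lemma}
\newtheorem{defn}{Definition}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\ee}{\mathbb{E}}
\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\loss}{\operatorname{loss}}

\begin{document}

\title{Reconstructing an arbitrary point set from a sparse set of distances}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Take any $n$ points in $\rr^d$ and reveal each pairwise distance independently with probability $p$. We show that with high probability, the revealed distances determine all but $O(p^{-1}d\log^2 (d+1))$ of the points up to isometry. Nothing is assumed about the points. In particular, in every fixed dimension almost all points can be reconstructed as soon as $np\to\infty$, which is best possible. This answers a question of Gir\~ao, Illingworth, Michel, Powierski and Scott, for which the best earlier result known to us needed $p>n^{-2/(d+4)}$. Uniqueness holds even among configurations in higher dimensions, so the distances can be read off from a semidefinite program. We also treat points chosen by an adversary, deterministic patterns of revealed distances, and the threshold for reconstructing every point.
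\end{abstract}

\maketitle

\section{Introduction}
How much of a finite subset of $\rr^d$ can be recovered from some of its pairwise distances? Rigidity theory studies this question for generic points, and the theory of matrix completion studies it for points that satisfy an incoherence condition. A more recent line of work \cite{bt, gimps, bpprs, mnps} makes no assumption about the points, and supposes that each distance is revealed independently with probability $p$.

When $d\ge2$, one cannot hope to recover everything. Put $n-2$ points on a line in the plane and two points off it. Either of the two can be reflected in the line, and only the distance between them detects the change. More generally, put about $1/(2p)$ points off the line. A typical one then has no revealed distance to any of the others, and can be reflected by itself. So the number of points that are lost can be of order $1/p$.

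For this reason Gir\~ao, Illingworth, Michel, Powierski and Scott \cite{gimps} asked how large $p$ must be for a positive fraction of the points to be reconstructible. They showed that on the line the threshold has order $1/n$, and left higher dimensions open. Barnes, Petr, Portier, Randall Shaw and Sergeev \cite{bpprs} proved that almost all points can be reconstructed if $p>n^{-2/(d+4)}$.

We prove that the threshold has order $1/n$ in every fixed dimension. In fact only $O_d(1/p)$ points are lost, so the example above is essentially the worst one (Theorem \ref{mainthm}).

The proof rests on an idea of Chatterjee \cite{chatterjee}. A matrix with bounded entries and small nuclear norm is close to a block matrix, and so it cannot vanish on a well spread pattern of entries unless it is small on average. We would like to apply this to the difference of two matrices of squared distances that agree on the revealed pairs. There are two apparent obstacles. The entries of the difference may have wildly different sizes, and smallness on average is much weaker than the exact equality that we want.

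One step removes both. If many disjoint distances are undetermined, then minimizing the nuclear norm over a suitable set turns the difference into a matrix that has bounded entries and small nuclear norm, still vanishes on the revealed pairs, and is \emph{not} small on average. A sparse version of the block approximation argument then shows that no such matrix exists.

Sections \ref{notsec} and \ref{defsec} fix the terminology, and Section \ref{resultsec} states the theorems. Earlier work is reviewed in Section \ref{litsec}, and Section \ref{opensec} lists what we could not prove. The proofs begin in Section \ref{quantsec}.

\section{Notations}\label{notsec}
We write $[n]=\{1,\ldots,n\}$, and $|x|$ for the Euclidean norm of a vector $x$. The entries of a matrix $A$ are written $a_{ij}$. Its Frobenius, operator and nuclear norms are $\|A\|_F$, $\|A\|_{op}$ and $\|A\|_*$. For symmetric $A$, the last of these is the sum of the absolute values of the eigenvalues. We put $\langle A,B\rangle=\sum_{i,j}a_{ij}b_{ij}$, write $A\circ B$ for the entrywise product, and let $J$ be the matrix of all ones.

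The random graph on $[n]$ with edge probability $p$ is $G(n,p)$. An event holds \emph{with high probability} if its probability tends to $1$ as $n\to\infty$. An \emph{$(n,k,\lambda)$-graph} is a $k$-regular graph on $[n]$, with $k\ge1$, whose adjacency eigenvalues other than the top one lie in $[-\lambda,\lambda]$. Logarithms are natural. The letters $C,c,C_0,C_1,C_2$ stand for positive universal constants.

\section{Definitions}\label{defsec}
A \emph{configuration} in $\rr^d$ is a list $x=(x_1,\ldots,x_n)$ of points, not necessarily distinct. It is in \emph{general position} if any $d+1$ or fewer of the points are affinely independent. The pairs whose distances are revealed form a graph $G$ on $[n]$.

\begin{defn}
A \emph{realization} of $(G,x)$ is a configuration $y$, in a Euclidean space of any dimension, with $|y_i-y_j|=|x_i-x_j|$ for every edge $ij$ of $G$. A pair $ij$ is \emph{determined} if this equality holds for it in every realization. A set $U\subseteq[n]$ is \emph{reconstructible} if all pairs in $U$ are determined.
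\end{defn}

The revealed distances thus fix the points of a reconstructible set up to an isometry.

\begin{defn}
Let $\loss(G,x)$ be $n$ minus the largest size of a reconstructible set. Let $\loss_d(G,x)$ be the same quantity when only realizations in $\rr^d$ are allowed.
\end{defn}

The question of \cite{gimps} concerns $\loss_d$. Clearly $\loss_d\le \loss$, and neither quantity increases when edges are added to $G$. We prove our upper bounds for $\loss$ and our lower bounds for $\loss_d$. In the language of rigidity theory, $\loss_d=0$ is global rigidity and $\loss=0$ is universal rigidity.

\section{Results}\label{resultsec}
In the main theorem the points are fixed before the graph is drawn.

\begin{thm}\label{mainthm}
Let $x$ be any configuration of $n$ points in $\rr^d$, let $0<p\le1$, and let $G\sim G(n,p)$. For every $t\ge Cp^{-1}d\log^2(d+1)$,
\[
\pp(\loss(G,x)>t)\le e^{-cpt^2/d}.
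\]
Conversely, if $n,d\ge2$ and $p\le 1/4$, there is a configuration $x$ of $n$ distinct points in $\rr^d$ with $\ee\loss_d(G,x)\ge c\min\{n,d/p\}$.
\end{thm}

If $d$ is fixed and $np\to\infty$, the choice $t=\sqrt{n/p}$ shows that $n-o(n)$ points are reconstructible with high probability. This fails when $np$ is bounded, because a positive fraction of the vertices are then isolated. A large enough constant value of $np$ gives $99\%$ of the points, while for $np\to0$ every component of $G$ has $o(n)$ vertices. When $d$ grows, the theorem is sharp up to the factor $\log^2 d$.

Allowing realizations in all dimensions has a useful consequence. Their Gram matrices are exactly the positive semidefinite matrices $Y$ with $y_{ii}+y_{jj}-2y_{ij}=|x_i-x_j|^2$ for all edges $ij$. Every exact solution of this semidefinite feasibility problem therefore gives the correct distances on the reconstructible set. In the same way, let $M$ be any positive semidefinite matrix of rank at most $d$, written as the Gram matrix of $x$. Every positive semidefinite matrix that agrees with $M$ on the diagonal and on the edges of $G$ agrees with it outside one fixed set of $\loss(G,x)$ rows and columns. No incoherence is needed.

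Next, suppose that an adversary places the points after seeing the graph. In fixed dimension $d\ge2$, this costs a factor of exactly $\log(np)$, up to constants.

\begin{thm}\label{advthm}
Let $d$ and $p$ depend on $n$, with $np\to\infty$, and let $G\sim G(n,p)$. With high probability, every configuration $x$ in $\rr^d$ satisfies
\[
\loss(G,x)\le \frac{Cd}{p}\bigl(\log(np)+\log^2d\bigr).
\]
If $d\ge2$ and $p\le1/2$, then with high probability some configuration $x$ of distinct points in $\rr^d$ satisfies $\loss_d(G,x)\ge c\min\{n,\,p^{-1}d\log(np)\}$.
\end{thm}

The graph does not have to be random.

\begin{thm}\label{detthm}
Let $G$ be any graph on $[n]$. Let $W$ be a symmetric matrix with $w_{ij}=0$ whenever $i\ne j$ and $ij$ is not an edge. Then every configuration $x$ in $\rr^d$ satisfies
\[
\loss(G,x)\le 2(d+1)\|W-J\|_{op}.
\]
In particular, $\loss(G,x)\le 2(d+1)\lambda n/k$ if $G$ is an $(n,k,\lambda)$-graph.
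\end{thm}

For example, a non-bipartite Ramanujan graph of degree $O(d^2/\varepsilon^2)$ is a single pattern that reconstructs all but $\varepsilon n$ points of every configuration in $\rr^d$.

Finally, for points in general position nothing needs to be lost.

\begin{thm}\label{gpthm}
\textup{(a)} Fix $d\ge1$, and let $G\sim G(n,p)$ with $np=\log n+d\log\log n+\omega_n$. If $\omega_n\to\infty$, then with high probability $\loss(G,x)=0$ for all $x$ in general position in $\rr^d$. If $\omega_n\to-\infty$, then with high probability $\loss_d(G,x)>0$ for all such $x$.

\textup{(b)} If $G$ is an $(n,k,\lambda)$-graph and $k>3(d+1)\lambda$, then $\loss(G,x)=0$ for all $x$ in general position in $\rr^d$.
\end{thm}

\section{Some related literature}\label{litsec}
Reconstruction of arbitrary points on the line from random distances was introduced by Benjamini and Tzalik \cite{bt}, and the thresholds for that case were found in \cite{gimps}. Montgomery, Nenadov, Portier and Szab\'o \cite{mnps} showed that once the random graph process has minimum degree two, it reconstructs every set of distinct points on the line. For $d\ge2$, the closest earlier result that we know is the bound of \cite{bpprs} quoted above, which was proved by graph bootstrap percolation.

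For generic points, Lew, Nevo, Peled and Raz \cite{lnpr} found the sharp thresholds for rigidity and global rigidity of random graphs, and Krivelevich, Lew and Michaeli \cite{klm} proved rigidity of spectral expanders. Theorem \ref{gpthm}(a) has the same threshold as generic global rigidity, but it gives universal rigidity, and for all configurations in general position at once. Its last step, in which a large rigid set absorbs the remaining vertices one at a time, follows \cite{lnpr}.

Tasissa and Lai \cite{tl} recover a configuration by convex optimization from $O(nd\nu\log^2n)$ random distances, where $\nu$ is a coherence parameter. Kelner, Li, Liu, Sidford and Tian \cite{kllst} approximate most rows and columns of a low rank matrix without incoherence. Their method is an iterative algorithm, and its sample size carries logarithmic factors in $n$ and in the accuracy.

Several ingredients of our proof come from elsewhere. The passage from a pattern to the whole matrix through block approximation is that of \cite[Lemma 2 and Theorem 4]{chatterjee}, where the patterns are dense. We form the blocks with the random hyperplanes of Goemans and Williamson \cite{gw}, and count them as in proofs of margin bounds by random projection \cite{av}. The resulting estimate is a relative of the max-norm bounds of Foygel and Srebro \cite{fs}. The convexity of the set of realizations is basic to the work of So and Ye \cite{sy}. The rescaling in Lemma \ref{scalelmm} is an analog, for indefinite matrices, of the radial isotropic position of Barthe \cite{barthe} and Forster \cite{forster}. The use of entrywise products with a spectral gap in Section \ref{detproof} follows Heiman, Schechtman and Shraibman \cite{hss}.

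\section{Open problems}\label{opensec}
\begin{enumerate}
\item Can $\log^2 d$ be removed from Theorems \ref{mainthm} and \ref{advthm}? Both would then be sharp up to universal constants for all $d\ge2$.
\item For fixed $d\ge2$, what is the critical value of $np$ above which a positive fraction of any given configuration is reconstructible?
\item Our results concern exact distances. How much of an arbitrary configuration can be recovered when the distances carry small relative errors?
\end{enumerate}

\section{Towards the proof of Theorem \ref{mainthm}}\label{quantsec}
This section has two parts. We first show that disjoint undetermined pairs give rise to a certain obstruction, which no longer refers to the points. We then show that a random graph is very unlikely to contain it.

\begin{defn}\label{baddef}
A nonempty set $S$ of vertices is \emph{$r$-bad} for $G$ if there are positive semidefinite matrices $A$ and $B$, indexed by $S$ and with all diagonal entries equal to $1$, such that
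\[
AB=0,\qquad \rank(B)\le r,\qquad a_{ij}=b_{ij}\ \text{ for every edge $ij$ inside $S$}.
\]
\end{defn}

Such a set is also $r$-bad for every spanning subgraph of $G$. If $|S|=s$, then $\langle A,B\rangle=0$ and $\tr(B)=s$, so the Cauchy--Schwarz inequality for the eigenvalues of $B$ gives
\begin{equation}\label{large}
\|A-B\|_F^2\ge\|B\|_F^2\ge \frac{s^2}{r}.
\end{equation}

Fix a graph $G$ and a configuration $x$ in $\rr^d$. For a realization $y$, let $\Delta(y)$ be the matrix with entries
\[
\Delta_{ij}(y)=|x_i-x_j|^2-|y_i-y_j|^2.
\]
It is symmetric, and it vanishes on the diagonal and on the edges of $G$.

\begin{lmm}\label{geolmm}
\textup{(a)} There is a realization $y$ with $\Delta_{ij}(y)\ne0$ for all undetermined pairs $ij$.

\textup{(b)} For any realization $y$, every principal submatrix of $\Delta(y)$ has at most $d+1$ negative eigenvalues.

\textup{(c)} Let $U$ be reconstructible and let $y$ be a realization. For each $i\in[n]$ there is an affine function $\phi_i:\rr^d\to\rr$ such that $\Delta_{iu}(y)=\phi_i(x_u)$ for all $u\in U$.
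\end{lmm}

\begin{proof}
(a) We may assume that there is an undetermined pair. For each such pair $e$, choose a realization $y^e$ with $\Delta_e(y^e)\ne0$. Given a probability vector $(\alpha_e)$, let $y_i$ be the concatenation of the vectors $\sqrt{\alpha_e}\,y_i^e$. Then $y$ is a realization, and $\Delta(y)=\sum_e\alpha_e\Delta(y^e)$. At each undetermined pair, the entry of this matrix is a linear function of $\alpha$ that does not vanish identically on the simplex. So almost every $\alpha$ will do.

(b) If $\sum_i v_i=0$ and $\sum_i v_ix_i=0$, then expanding the squares gives
\[
v^T\Delta(y)v=2\Bigl|\sum_i v_iy_i\Bigr|^2\ge0.
\]
Among the vectors supported on any given set, these conditions define a subspace of codimension at most $d+1$.

(c) Regard $x$ and $y$ as lying in a common space $\rr^N\supseteq\rr^d$. They have the same distances on $U$, so after applying an isometry of $\rr^N$ to $y$ we may assume that $y_u=x_u$ for $u\in U$. Then $\Delta_{iu}(y)=|x_i|^2-|y_i|^2-2\langle x_i-y_i,x_u\rangle$.
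\end{proof}

The next lemma is the central step of the paper.

\begin{lmm}\label{scalelmm}
Let $\mathcal M$ be a nonempty collection of disjoint undetermined pairs, and let $S$ be their union. Then $S$ is $(d+1)$-bad for $G$.
\end{lmm}

\begin{proof}
Let $s=|S|$. Let $\mathcal K$ be the set of symmetric matrices $Z$ indexed by $S$ that vanish on the diagonal and on the edges of $G$, have at most $d+1$ negative eigenvalues, and satisfy
\[
\prod_{ij\in\mathcal M}|z_{ij}|=1.
\]
By Lemma \ref{geolmm}(a) and (b), $\mathcal K$ contains a positive multiple of a principal submatrix of some $\Delta(y)$. It is closed, because eigenvalues depend continuously on the matrix. So some $Z\in\mathcal K$ has minimum nuclear norm.

Use the spectral theorem to write $Z=Z^+-Z^-$, where $Z^+$ and $Z^-$ are positive semidefinite and $Z^+Z^-=0$. Then $\rank(Z^-)\le d+1$. Since $Z$ has zero diagonal, $Z^+$ and $Z^-$ have the same diagonal $(w_i)_{i\in S}$, and $\|Z\|_*=2\sum_iw_i$. If $w_i$ were zero, row $i$ would vanish in both $Z^+$ and $Z^-$, contradicting the product condition. Thus all $w_i$ are positive.

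Let $w$ be their geometric mean, and let $D$ be the diagonal matrix with entries $\sqrt{w/w_i}$. The matrix $DZD$ has the same zero entries as $Z$ and the same number of negative eigenvalues. Every element of $S$ lies in exactly one pair of $\mathcal M$, so passing from $Z$ to $DZD$ multiplies the product over $\mathcal M$ by $\det D=1$. Hence $DZD\in\mathcal K$, and by minimality
\[
2\sum_{i\in S}w_i\le\|DZD\|_*\le\tr(DZ^+D)+\tr(DZ^-D)=2sw.
\]
The arithmetic mean of the $w_i$ is therefore at most their geometric mean, which forces $w_i=w$ for all $i$. Take $A=Z^+/w$ and $B=Z^-/w$.
\end{proof}

The vertices not covered by a maximal collection of disjoint undetermined pairs form a reconstructible set. Consequently,
\begin{equation}\label{match}
\text{there are at least $\tfrac12\loss(G,x)$ disjoint undetermined pairs.}
\end{equation}

We can now make the link with \cite{chatterjee} precise. For a bad set of size $s$, the matrix $A-B$ has entries in $[-2,2]$, has nuclear norm $2s$, and vanishes on the edges. Pad it with zeros to size $n\times n$. If the graphs converge to an almost everywhere positive graphon, then \cite[Theorem 5]{chatterjee} says that such matrices have Frobenius norm $o(n)$. For fixed $d$, \eqref{large} and \eqref{match} then give $\loss(G,x)=o(n)$. For sparse graphs we use the following estimate instead.

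\begin{thm}\label{quantthm}
There is a constant $C_0$ with the following property. Let $r\ge2$, let $G\sim G(n,p)$, and let $S$ be a fixed set of $s$ vertices, where $ps\ge C_0r\log^2r$. Then
\[
\pp(S\text{ is $r$-bad for }G)\le\exp\Bigl(-\frac{ps^2}{2000r}\Bigr).
\]
\end{thm}

\begin{proof}
Let $L$ be the least integer with $4^L\ge20r$, and put
\[
\eta=\frac1{1000r},\qquad b=\lceil8\log(2/\eta)\rceil,\qquad u=\eta ps^2.
\]
Since $L$ and $b$ are $O(\log r)$, we can choose $C_0$ so that the hypothesis implies
\begin{equation}\label{ubig}
u>3Lbs.
\end{equation}
Let $E$ be the set of edges of $G$ inside $S$.

\smallskip
\emph{Step 1: the graph meets all large block patterns.} For $1\le l\le L$, let $m_l=4^lb$. A \emph{labeling of level $l$} assigns two strings $\sigma_i,\sigma_i'\in\{0,1\}^{m_l}$ to each $i\in S$. With $h$ denoting Hamming distance, its \emph{pattern} is the set
\[
F=\bigl\{\{i,j\}\subseteq S:\ |h(\sigma_i,\sigma_j)-h(\sigma_i',\sigma_j')|>2^{-l-1}m_l\bigr\}.
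\]
This is a union of blocks, the rows and columns being grouped by their labels. For a fixed $F$,
\[
\ee\, e^{-|F\cap E|}=(1-p+p/e)^{|F|}\le e^{-p|F|/2}.
\]
By Markov's inequality, the bound
\begin{equation}\label{transfer}
\tfrac12p|F|\le|F\cap E|+2m_ls+u
\end{equation}
fails with probability at most $e^{-2m_ls-u}$. There are $4^{m_ls}\le e^{2m_ls}$ labelings of level $l$. Also, $\pp(|E|>ps^2)\le e^{-ps^2/6}\le e^{-u}$ by Chernoff's bound. Hence, outside an event of probability at most $(L+1)e^{-u}\le e^{-u/2}$, we have $|E|\le ps^2$, and \eqref{transfer} holds for all labelings of all levels.

Fix a graph with these properties. It remains to show that $S$ is not $r$-bad for it. Suppose that it is, and let $A$ and $B$ be as in Definition \ref{baddef}.

\smallskip
\emph{Step 2: many entries of $A-B$ are large.} Define
\[
\delta_{ij}=\frac{\arccos a_{ij}-\arccos b_{ij}}{\pi}\in[-1,1].
\]
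Then $\delta_{ij}=0$ on $E$, and $|\delta_{ij}|\ge|a_{ij}-b_{ij}|/\pi$ everywhere. Let $N_l$ be the number of pairs $i<j$ with $|\delta_{ij}|>2^{-l}$. By \eqref{large} and the inequality $2\pi^2<20$,
\[
\frac{s^2}{20r}\le\sum_{i<j}\delta_{ij}^2\le4\sum_{l=1}^L4^{-l}N_l+\frac{4^{-L}s^2}{2}.
\]
The last term is at most $s^2/(40r)$, and so
\begin{equation}\label{levels}
\sum_{l=1}^L4^{-l}N_l\ge\frac{s^2}{160r}.
\end{equation}

\smallskip
\emph{Step 3: block approximation.} Write $A$ and $B$ as the Gram matrices of unit vectors $(v_i)$ and $(v_i')$ in $\rr^s$. Fix $l$, and take independent standard Gaussian vectors $g_1,\ldots,g_{m_l}$ in $\rr^s$. Let the $k$th bits of $\sigma_i$ and $\sigma_i'$ record the signs of $\langle g_k,v_i\rangle$ and $\langle g_k,v_i'\rangle$. A uniformly random hyperplane through the origin separates two unit vectors at angle $\theta$ with probability $\theta/\pi$. Thus
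\[
\frac{h(\sigma_i,\sigma_j)-h(\sigma_i',\sigma_j')}{m_l}
\]
is an average of $m_l$ independent variables in $[-1,1]$, each with mean $\delta_{ij}$. By Hoeffding's inequality, it differs from $\delta_{ij}$ by $2^{-l-1}$ or more with probability at most $2e^{-b/8}\le\eta$.

So each pair counted by $N_l$ lies in the pattern $F$ with probability at least $1-\eta\ge 1/2$, and each pair in $E$ lies in $F$ with probability at most $\eta$. Averaging \eqref{transfer} over the Gaussian vectors, we get
\[
\tfrac14pN_l\le\eta|E|+2m_ls+u\le2u+2\cdot4^lbs.
\]
Multiply by $4^{-l}$ and sum over $l$. By \eqref{levels},
\[
\frac{25}{16}u=\frac{ps^2}{640r}\le\frac23u+2Lbs.
\]
This contradicts \eqref{ubig}.
\end{proof}

\section{Proof of Theorem \ref{mainthm}}\label{mainproof}
A union bound over all sets $S$ in Theorem \ref{quantthm} would cost a factor of $\log(np)$. To avoid it we reveal the edges in rounds. The next lemma lets each round confine the search for a bad set in the following one.

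\begin{lmm}\label{poollmm}
Let $x$ be a configuration in $\rr^d$, let $r=d+1$, and let $s$ be a positive even integer. Suppose that $\loss(G,x)\le4s$. Then there is a set $T$ of at most $(r+4)s$ vertices, depending only on $G$, $x$ and $s$, with the following property. If $G'\supseteq G$ and $\loss(G',x)>s$, then some subset of $T$ of size $s$ is $r$-bad for $G'$.
\end{lmm}

\begin{proof}
Let $U$ be reconstructible for $G$, with $|U|\ge n-4s$. Choose $U_1,\ldots,U_s$ in turn, where $U_a$ is a maximal subset of $U\setminus(U_1\cup\cdots\cup U_{a-1})$ whose points are affinely independent. These sets have at most $r$ elements each, and some may be empty. Let
\[
T=([n]\setminus U)\cup U_1\cup\cdots\cup U_s.
\]

Now let $G'$ be as in the statement. By \eqref{match}, there are $s/2$ disjoint pairs that are undetermined for $G'$. Choose them so that as many of their vertices as possible lie in $T$.

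Suppose that one of the pairs is $iu$, with $u\notin T$. Take a realization $y$ of $(G',x)$ with $\Delta_{iu}(y)\ne0$. The set $U$ contains $u$ and is reconstructible for $G'$, so the affine function of Lemma \ref{geolmm}(c) satisfies $\phi_i(x_u)\ne0$. By maximality, $x_u$ lies in the affine hull of the points of each $U_a$. Hence each $U_a$ contains a vertex $u_a$ with $\Delta_{iu_a}(y)=\phi_i(x_{u_a})\ne0$. The chosen pairs cover fewer than $s$ vertices of $T$, so some $u_a$ is uncovered. Replacing $iu$ by $iu_a$ contradicts the choice of the pairs.

All the pairs therefore lie in $T$, and Lemma \ref{scalelmm} applies to them.
\end{proof}

Both of our lower bounds come from the following construction.

\begin{lmm}\label{lowlmm}
Let $V_1,\ldots,V_m$ be disjoint nonempty subsets of $[n]$, where $m\le d-1$. There is a configuration $x$ of distinct points in $\rr^d$ such that for every graph $G$,
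\[
\loss_d(G,x)\ge\sum_{a=1}^m\min\{I_a,|V_a|-1\},
\]
where $I_a$ is the number of vertices of $V_a$ that have no neighbor in $V_a$.
\end{lmm}

\begin{proof}
Let $e_1,\ldots,e_d$ be the standard basis. Put $x_i=ie_d+e_a$ if $i\in V_a$, and $x_i=ie_d$ if $i$ is in none of the sets. For $i\in V_a$, moving $x_i$ to $ie_d-e_a$ changes its distance to every other point of $V_a$, and changes no other distance. If $i$ has no neighbor in $V_a$, the result is a realization in $\rr^d$. So a set that is reconstructible in $\rr^d$ either omits all $I_a$ such vertices, or contains only one element of $V_a$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm}]
Let $r=d+1$. After adjusting the constants, we may assume that $t$ is an even integer with $pt\ge C_1r\log^2r$, where $C_1$ is large, and that $t<n$. Put
\[
t_j=4^jt,\qquad p_j=2^{-j-1}p,
\]
and let $K$ be the least integer with $t_K\ge n$. Take independent graphs $G_j\sim G(n,p_j)$ for $0\le j<K$. Let $H_j=G_j\cup\cdots\cup G_{K-1}$, and let $H_K$ be the empty graph. Since $\sum_jp_j\le p$, we can couple these graphs with $G$ so that $H_0\subseteq G$.

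Trivially $\loss(H_K,x)\le t_K$. So if $\loss(G,x)>t$, then for some $j<K$,
\begin{equation}\label{round}
\loss(H_{j+1},x)\le4t_j\quad\text{and}\quad\loss(H_j,x)>t_j.
\end{equation}
Condition on a value of $H_{j+1}$ that satisfies the first inequality, and let $T$ be the set given by Lemma \ref{poollmm} with $s=t_j$. If the second inequality holds, some subset of $T$ of size $t_j$ is $r$-bad for $H_j$, and hence for $G_j$. There are at most $(e(r+4))^{t_j}$ such subsets, and $G_j$ is independent of $T$. Moreover,
\[
p_jt_j=2^{j-1}pt\ge\tfrac12C_1r\log^2r.
\]
For large $C_1$, Theorem \ref{quantthm} shows that the probability of \eqref{round} is at most
\[
(e(r+4))^{t_j}\exp\Bigl(-\frac{p_jt_j^2}{2000r}\Bigr)\le\exp\Bigl(-\frac{p_jt_j^2}{4000r}\Bigr)=\exp\Bigl(-\frac{8^jpt^2}{8000r}\Bigr).
\]
Since $pt^2/r$ is large, the sum of these bounds over $j\ge0$ is at most $\exp(-pt^2/(16000r))$. This proves the first assertion.

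For the second, let $g=\min\{n,\lfloor1/(2p)\rfloor\}\ge2$ and $m=\min\{d-1,\lfloor n/g\rfloor\}$. Apply Lemma \ref{lowlmm} to any $m$ disjoint sets of size $g$. We have $\min\{I_a,g-1\}\ge I_a/2$ and $\ee I_a\ge g(1-gp)\ge g/2$. Therefore
\[
\ee\loss_d(G,x)\ge\frac{mg}{4}\ge\frac14\min\Bigl\{\frac n2,\frac d{8p}\Bigr\}.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{advthm}}
Let $r=d+1$, and let $s$ be the least even integer with
\[
ps\ge C_2r\bigl(\log(np)+\log^2r\bigr),
\]
where $C_2$ is large. We may assume that $s<n$. If $\loss(G,x)>s$ for some $x$, then by \eqref{match} and Lemma \ref{scalelmm} there is an $r$-bad set of size $s$. Since $n/s\le np$, Theorem \ref{quantthm} bounds the probability of this by
\[
(enp)^s\exp\Bigl(-\frac{ps^2}{2000r}\Bigr)\le\exp\Bigl(-\frac{ps^2}{4000r}\Bigr).
\]
The right side tends to zero, because $ps^2/r\ge\log^2(np)$. This gives the upper bound.

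If $np\to\infty$ and $p\le1/2$, then with high probability the chromatic number $\chi$ of $G$ is at most $Cnp/\log(np)$; see \cite{bollobas, luczak}. In particular $n/\chi\ge2$ for large $n$. Take a proper coloring with $\chi$ colors, and apply Lemma \ref{lowlmm} to its $m=\min\{d-1,\chi\}$ largest classes. They contain at least $mn/\chi$ vertices in total, and $I_a=|V_a|$ for each of them. So the resulting configuration satisfies
\[
\loss_d(G,x)\ge m\Bigl(\frac n\chi-1\Bigr)\ge\frac12\min\Bigl\{\frac{(d-1)n}{\chi},\,n\Bigr\},
\]
which gives the lower bound. \qed

\section{Proof of Theorem \ref{detthm}}\label{detproof}
Assume that $\loss(G,x)>0$. By \eqref{match} and Lemma \ref{scalelmm}, there is a $(d+1)$-bad set $S$ of size $s\ge\loss(G,x)$. Let $A$ and $B$ be as in Definition \ref{baddef}. Restrict $W$ and $J$ to $S$, which does not increase $\|W-J\|_{op}$.

Since $A-B$ vanishes on the diagonal and on the edges, $\langle W,(A-B)\circ B\rangle=0$. Since $AB=0$, we have $\langle J,(A-B)\circ B\rangle=-\|B\|_F^2$. The matrices $A\circ B$ and $B\circ B$ are positive semidefinite by Schur's product theorem, and both have trace $s$. Using \eqref{large}, we get
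\[
\frac{s^2}{d+1}\le\|B\|_F^2=\langle W-J,A\circ B\rangle-\langle W-J,B\circ B\rangle\le2s\|W-J\|_{op}.
\]
This is the first claim. For an $(n,k,\lambda)$-graph, let $W$ be $n/k$ times the adjacency matrix, so that $\|W-J\|_{op}\le\lambda n/k$. \qed

\section{Proof of Theorem \ref{gpthm}}
Let $x$ be in general position, let $U$ be a largest reconstructible set, and let $S=[n]\setminus U$. We claim that
\begin{equation}\label{stuck}
\text{every vertex of $S$ has at most $d$ neighbors outside $S$.}
\end{equation}
Indeed, suppose that $i\in S$ has $d+1$ neighbors in $U$. For any realization, the function $\phi_i$ of Lemma \ref{geolmm}(c) vanishes at $d+1$ affinely independent points, and so it is zero. Then $U\cup\{i\}$ is reconstructible, contrary to the choice of $U$.

\smallskip
(a) Suppose that $\omega_n\to\infty$. By monotonicity we may assume that $\omega_n\le\log\log n$. By Theorem \ref{advthm}, with high probability $|S|\le n/2$ for every $x$. So it suffices to show that with high probability no set of size $1\le s\le n/2$ satisfies \eqref{stuck}.

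For a fixed set of size $s$, its vertices have at most $d$ outside neighbors independently, each with probability at most
\[
(d+1)(np)^d(1-p)^{n-s-d}\le \frac{K_d\,e^{-\omega_n}e^{ps}}{n},
\]
where $K_d$ depends only on $d$. The probability that some set of size $s$ satisfies \eqref{stuck} is therefore at most $(K_de^{1-\omega_n}e^{ps}/s)^s$. The function $ps-\log s$ is convex in $s$, and for large $n$ it is at most $1$ at both $s=1$ and $s=n/2$. So the sum over $s$ is at most $\sum_{s\ge1}(K_de^{2-\omega_n})^s$, which tends to zero.

If $\omega_n\to-\infty$, then with high probability some vertex $i$ has degree at most $d$ \cite{er}. Take $d$ vertices other than $i$ that include all its neighbors, and reflect $x_i$ in the hyperplane through the corresponding points. This gives a realization in $\rr^d$. By general position no further point lies on the hyperplane, so some distance changes as soon as $n\ge d+2$.

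\smallskip
(b) Suppose that $S$ is nonempty. By the expander mixing lemma and Theorem \ref{detthm}, the average degree of the subgraph induced on $S$ is at most
\[
\frac{k|S|}{n}+\lambda\le(2d+3)\lambda.
\]
Some vertex of $S$ thus has at least $k-(2d+3)\lambda>d\lambda$ neighbors outside $S$. A graph with an edge has an eigenvalue at most $-1$, so $\lambda\ge1$. This contradicts \eqref{stuck}. \qed

\end{document}
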